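\documentclass[11pt, oneside, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{result}[thm]{Result}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\EKR}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Gauss}[2]{{\begin{bmatrix} #1 \\ #2 \end{bmatrix}_q}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\supp}{supp}

\title{Erd\H{o}s-Ko-Rado sets of flags of $\PG(n,q)$ and Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\subsection*{Abstract}
\end{center}

An Erd\H{o}s-Ko-Rado problem for flags of $\PG(n,q)$ asks for the largest family in which any two flags $F,G$ satisfy a given monotone condition on the numbers $\dim(F_i\cap G_j)$. We show that every such problem is solved, up to a factor that depends only on $n$, by a union of Schubert cells. For a large class of conditions the solution is exact for all $n$ and $q$. This class contains every system of lower bounds on the numbers $\dim(F_i\cap G_j)$ and every monotone condition on the numbers $\dim(F_i\cap G_i)$. As an application we determine the maximum number of chambers that pairwise share at least $t$ subspaces, except for finitely many pairs $(q,n-t)$.

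\textbf{Keywords:} Erd\H{o}s-Ko-Rado, flags, Schubert cells, shifting\\
\textbf{MSC (2020):} 05D05, 51E20, 05C69

\section{Introduction}

Let $V$ be the vector space of dimension $n+1$ that underlies $\PG(n,q)$. In this paper $\dim$ always denotes the vector space dimension, and $[m]:=\{1,\ldots,m\}$. A \emph{chamber} is a sequence $F=(F_1,\ldots,F_n)$ of subspaces with $F_1\subset\dots\subset F_n$ and $\dim F_i=i$. We put $F_0:=0$ and $F_{n+1}:=V$. For two chambers $F,G$ there is a unique permutation $w=\delta(F,G)\in S_{n+1}$, their \emph{relative position}, with
\[
\dim(F_i\cap G_j)=r_w(i,j):=|[i]\cap w([j])|\qquad\text{for all } i,j .
\]
Given a non-empty set $R\subseteq S_{n+1}$, an \emph{$R$-family} is a set $\EKR$ of chambers with $\delta(F,G)\in R$ for all $F,G\in\EKR$. We write $\alpha_q(R)$ for the size of a largest $R$-family.

For $\Lambda\subseteq[n]^2$ we call $R$ \emph{$\Lambda$-closed} if it contains, together with $w$, every $u$ that satisfies $r_u(i,j)\ge r_w(i,j)$ for all $(i,j)\in\Lambda$. If $\Lambda=[n]^2$, we just say \emph{closed}. The closed sets are the non-empty lower ideals of the Bruhat order. They describe the Erd\H{o}s-Ko-Rado (EKR) problems for chambers: a permitted pair remains permitted when its intersections grow. Flags of type $J\subseteq[n]$ are covered by the $(J\times J)$-closed sets, since we may replace each flag by the chambers that contain it.

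Such problems have mostly been treated one at a time. Frankl and Wilson \cite{FW} solved the case of a single subspace. Cocliques of Kneser graphs on flags were studied in \cite{BB,MW,DMM,HLM}, among others. Heering \cite{Heering} determined the largest cocliques on the flags of the two middle dimensions of an even-dimensional projective space for large $q$. Chains that pairwise have a common member were considered by Erd\H{o}s, Seress and Sz\'ekely \cite{ESS} for sets, and by Czabarka \cite{Cz} for subspaces. The largest examples in these papers can be described in terms of one fixed chamber. Our aim is to find out how general this phenomenon is.

Fix a basis $e_1,\ldots,e_{n+1}$ of $V$, and let $E$ be the chamber with $E_i=\langle e_1,\ldots,e_i\rangle$. The set $C_w:=\{F:\delta(E,F)=w\}$ is the \emph{Schubert cell} of $w$.

\begin{example}\label{E:main}
\begin{enumerate}[(a)]
\item Let $R$ and $I$ be closed, and suppose that $u^{-1}v\in R$ for all $u,v\in I$. Then $\EKR_I:=\bigcup_{w\in I}C_w$ is an $R$-family, see Result~\ref{R:cells}.
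\item Let $1\le t\le n$ and $D:=n-t$. A set of chambers is \emph{$t$-intersecting} if any two of its members $F,G$ satisfy $F_i=G_i$ for at least $t$ indices $i\in[n]$. Two such sets are the following.
\begin{enumerate}[(i)]
\item The set of all $F$ with $F_i=E_i$ for all $i>D$.
\item For a set $X\subseteq[n]$ with $|X|=D-2\lfloor D/2\rfloor$, the set of all $F$ with $F_i\neq E_i$ for at most $\lfloor D/2\rfloor$ indices $i\notin X$.
\end{enumerate}
\end{enumerate}
\end{example}

The cocliques in Example~1.1 of \cite{Heering} are of the form (a). Let us count. The cell $C_w$ has $q^{\ell(w)}$ elements, where $\ell(w)$ is the number of inversions of $w$. Hence the largest family in (a) has size
\[
\sigma_q(R):=\max\Big\{\sum_{w\in I}q^{\ell(w)}\;:\; I\text{ closed},\ u^{-1}v\in R\text{ for all }u,v\in I\Big\}.
\]
The sets $I$ that compete here do not depend on $q$. The family in (b)(i) has size $h(D)$, where
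\[
h(k):=\prod_{i=2}^{k+1}\Gauss{i}{1}
\]
is the number of chambers of $\PG(k,q)$. We write $b(n,D)$ for the largest size of a family as in (b)(ii).

The main theorem requires one further notion. A set $\Lambda\subseteq[n]^2$ is a \emph{chain} if it is totally ordered by the componentwise order. A \emph{chain relation} is an intersection of sets $R_1,\ldots,R_k$, where each $R_a$ is $\Lambda_a$-closed for some chain $\Lambda_a$.

\begin{thm}\label{T:main}
For every $n$, every prime power $q$ and every chain relation $R\subseteq S_{n+1}$ we have $\alpha_q(R)=\sigma_q(R)$. In other words, some largest $R$-family is a union of Schubert cells.
\end{thm}

One-element sets are chains, and so is the diagonal. Therefore the theorem applies to each of the following conditions, and to any conjunction of them.
\begin{itemize}
\item $\dim(F_i\cap G_j)\ge t_{ij}$ for all $i,j$, where the $t_{ij}$ are given. In particular, $\delta(F,G)\le w$ in the Bruhat order, for any given $w$.
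\item $F$ and $G$ share at least $t$ subspaces.
\item $\sum_i\big(i-\dim(F_i\cap G_i)\big)\le d$. This is the anticode problem for the metric on flags that is used in network coding \cite{LNV}.
\end{itemize}
We also prove a version for several families (Proposition~\ref{P:several}). Without the hypothesis on $R$ we lose only a factor that does not depend on $q$.

\begin{thm}\label{T:closed}
Let $R\subseteq S_{n+1}$ be closed with $k$ maximal elements in the Bruhat order. For every prime power $q$ we have
\[
\sigma_q(R)\le\alpha_q(R)\le(2k+1)^{2^{n+1}}\sigma_q(R).
\]
\end{thm}

So the order of magnitude in every EKR problem for flags of $\PG(n,q)$ can be read off from the symmetric group. Theorem~\ref{T:main} also leads to explicit answers. The following is an analogue for chambers of the diametric theorem of Ahlswede and Khachatrian \cite{AK}.

\begin{thm}\label{T:t}
There is an absolute constant $C$ with the following property. If $1\le t\le n$, $D=n-t$ and $q^D\ge C$, then a largest $t$-intersecting set of chambers of $\PG(n,q)$ has size $\max\{h(D),\,b(n,D)\}$.
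\end{thm}

The case $t=1$ is covered by \cite{Cz}.

Our main tool is the shift for families of subspaces that was recently introduced by Li, Lv and Wen \cite{LLW}; earlier notions of shifting for subspaces appear in \cite{Cz,Knutson}. The definition of our shift and the lexicographic termination argument are adapted from \cite{LLW}. The new point is Lemma~\ref{L:subspace}. Along a chain the relevant linear conditions are nested, so that the shift preserves disjunctions of intersection conditions as well as conjunctions.

We fall short of an exact result for opposition. Being non-opposite is a disjunction along the antichain $\{(i,n+1-i):i\in[n]\}$, and our shift does not preserve it (Remark~\ref{Rem:fail}). For Kneser graphs on flags with more than one subspace we thus obtain only Theorem~\ref{T:closed}, which is less precise than the result of \cite{Heering} for the graphs studied there. We do not know whether $\alpha_q(R)=\sigma_q(R)$ holds for all closed $R$.

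\begin{cor}
Let $R$ be closed, and let $d$ be the largest value of $\ell(w)$ such that $u^{-1}v\in R$ for all $u,v\le w$. Then $\alpha_q(R)=\Theta(q^d)$ as $q\to\infty$. If $R$ is a chain relation, then for all large $q$ the number $\alpha_q(R)$ is given by one polynomial in $q$ with non-negative integer coefficients.
\end{cor}

\section{One hyperplane}

In this section we fix a hyperplane $H$ and a vector $e\notin H$.

\begin{notation}
For a chamber $F$ let $\lambda(F)$ be the smallest $i\in[n+1]$ with $F_i\not\subseteq H$. Define the chamber $F^*$ by
\[
F^*_i:=\begin{cases}F_i&\text{if }i<\lambda(F),\\ (F_i\cap H)+\langle e\rangle&\text{if }i\ge\lambda(F).\end{cases}
\]
We call $F$ \emph{split} if $F=F^*$. For $x\in H$ let $\tau_x$ be the linear map that fixes every vector of $H$ and sends $e$ to $e+x$.
\end{notation}

We have $\tau_x\tau_y=\tau_{x+y}$ and $(\tau_xF)^*=F^*$. If $x\in H$ is chosen with $e+x\in F_{\lambda(F)}$, then $F=\tau_xF^*$. Hence the chambers are partitioned into the \emph{classes} $\{\tau_xP:x\in H\}$, one for each split chamber $P$. The subspaces $F_i\cap H$ and the number $\lambda(F)$ are constant on a class. Moreover, $P$ is the only member $F$ of its class with $e\in F_{\lambda(P)}$.

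\begin{lemma}\label{L:subspace}
Let $R$ be a chain relation and let $P,Q$ be split chambers. Then
\[
K:=\{x\in H:\delta(\tau_xP,Q)\in R\}
\]
is empty or a subspace of $H$.
\end{lemma}

\begin{proof}
The stated property of $K$ is preserved under intersections. So we may assume that $R$ is $\Lambda$-closed for a single chain $\Lambda$.

For $i,j\in[n]$ the space $(\tau_xP)_i\cap Q_j$ meets $H$ in $P_i\cap Q_j\cap H$, which does not depend on $x$. Its dimension exceeds that of $P_i\cap Q_j\cap H$ by one if it contains a vector of $e+H$, and by zero otherwise. Now $(\tau_xP)_i$ meets $e+H$ in $e+x+(P_i\cap H)$ if $i\ge\lambda(P)$, and not at all if $i<\lambda(P)$. The same holds for $Q_j$, with $0$ in place of $x$. Hence the larger dimension occurs exactly when $i\ge\lambda(P)$, $j\ge\lambda(Q)$ and
\[
x\in L_{ij}:=(P_i\cap H)+(Q_j\cap H).
\]

Let $\mathcal L$ consist of $H$ and of all $L_{ij}$ with $(i,j)\in\Lambda$, $i\ge\lambda(P)$ and $j\ge\lambda(Q)$. As $\Lambda$ is a chain, $\mathcal L$ is totally ordered by inclusion. Let $x\in K$, and let $L$ be the smallest member of $\mathcal L$ that contains $x$. Every $y\in L$ lies in all members of $\mathcal L$ that contain $x$. Therefore
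\[
\dim\big((\tau_yP)_i\cap Q_j\big)\ge\dim\big((\tau_xP)_i\cap Q_j\big)\qquad\text{for all }(i,j)\in\Lambda,
\]
and so $y\in K$. Thus $K$ is a union of members of $\mathcal L$, and these are nested subspaces.
\end{proof}

Let $\EKR$ be a set of chambers. For every split chamber $P$ whose class meets $\EKR$, choose $a_P\in H$ with $\tau_{a_P}P\in\EKR$. If $P\in\EKR$, we take $a_P=0$. Replace each member $F$ of $\EKR$ in the class of $P$ by $\tau_{-a_P}F$. We call the resulting set $\EKR'$ a \emph{shift} of $\EKR$ with respect to $(H,e)$. It has as many members in each class as $\EKR$, and it contains $F^*$ for every $F\in\EKR$.

\begin{lemma}\label{L:shift}
Let $R$ be a chain relation. Let $\EKR,\GG$ be sets of chambers, possibly equal, with $\delta(F,G)\in R$ for all $F\in\EKR$ and $G\in\GG$. If $\EKR'$ and $\GG'$ are shifts of $\EKR$ and $\GG$ with respect to $(H,e)$, then $\delta(F,G)\in R$ for all $F\in\EKR'$ and $G\in\GG'$.
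\end{lemma}

\begin{proof}
Take members $\tau_{x-a}P$ of $\EKR'$ and $\tau_{y-b}Q$ of $\GG'$. Here $P,Q$ are split, $\tau_xP,\tau_aP\in\EKR$ and $\tau_yQ,\tau_bQ\in\GG$. Relative positions are invariant under linear maps, so $\delta(\tau_xP,\tau_yQ)=\delta(\tau_{x-y}P,Q)$. Hence $x-y$, and likewise $a-b$, lie in the set $K$ of Lemma~\ref{L:subspace}. Since $K$ is a subspace, it contains $(x-a)-(y-b)$, which is the assertion.
\end{proof}

\begin{remark}\label{Rem:fail}
The lemma fails for non-opposition, already in $\PG(2,q)$. Let $H$ be the line at infinity and $\langle e\rangle$ the origin. Let $\EKR$ consist of the points $(0,0)$ and $(1,1)$, each with its horizontal line. Let $\GG$ consist of the points $(0,1)$ and $(1,0)$, each with its vertical line. No chamber of $\EKR$ is opposite to a chamber of $\GG$. However, $\EKR'=\EKR$, and $\GG'$ contains the origin with its vertical line. This chamber is opposite to the second chamber of $\EKR$.
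\end{remark}

\section{All hyperplanes}

For $w\in S_{n+1}$ let $E^w$ be the chamber with $E^w_i=\langle e_{w(1)},\ldots,e_{w(i)}\rangle$. Then $\delta(E^u,E^v)=u^{-1}v$. We collect the standard facts that we need.

\begin{result}[{\cite[Chapters 1, 2]{BjB}, \cite[Chapters 5, 6]{AB}}]\label{R:cells}
Let $u,v,w\in S_{n+1}$, and let $\le$ be the Bruhat order.
\begin{enumerate}[(a)]
\item The following are equivalent to $u\le w$.
\begin{enumerate}[(i)]
\item $r_u(i,j)\ge r_w(i,j)$ for all $i,j$.
\item $u$ arises from $w$ by a sequence of steps $x\mapsto(a\,b)x$ with $a<b$ and $x^{-1}(b)<x^{-1}(a)$.
\item $u$ is the product of a subword of a given reduced word for $w$ in the transpositions $s_i=(i\ i{+}1)$.
\end{enumerate}
\item We have $w([i])\ne[i]$ if and only if $s_i$ occurs in a given reduced word for $w$. A product of distinct $s_i$ is reduced.
\item We have $|C_w|=q^{\ell(w)}$. For $F\in C_w$ there are vectors $v_i\in e_{w(i)}+E_{w(i)-1}$ with $F_i=\langle v_1,\ldots,v_i\rangle$ for all $i$.
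\item If $F\in C_u$ and $G\in C_v$, then $\delta(F,G)=x^{-1}v$ for some $x\le u$.
\end{enumerate}
\end{result}

Part (d) justifies Example~\ref{E:main}(a). Thus $\sigma_q(R)\le\alpha_q(R)$ for every closed $R$.

\begin{notation}
For a hyperplane $H$ let $e_H$ be the first of the vectors $e_1,\ldots,e_{n+1}$ that is not in $H$. We write $F^H$ for the chamber $F^*$ formed with respect to $(H,e_H)$. A set $\EKR$ of chambers is \emph{shifted} if $F^H\in\EKR$ for all $F\in\EKR$ and all hyperplanes $H$.
\end{notation}

\begin{lemma}\label{L:shifted}
Let $\EKR\neq\emptyset$ be shifted and put $I:=\{w:E^w\in\EKR\}$. Then $I$ is closed and $\EKR\subseteq\EKR_I$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_{n+1}$ be the coordinates with respect to our basis.

First, let $F\in\EKR\cap C_w$ and choose vectors $v_i$ as in Result~\ref{R:cells}(c). We apply the operations $F\mapsto F^H$ for the hyperplanes $H:x_k=0$ in the order $k=n+1,n,\ldots,1$. Suppose that at step $k$ we already have $v_i=e_{w(i)}$ whenever $w(i)>k$. Then the vector $v_i$ with $w(i)=k$ is the only one outside $H$, and $e_H=e_k$. So the operation replaces this vector by $e_k$ and keeps the others. At the end we arrive at $E^w$. Hence $w\in I$, and $\EKR\subseteq\EKR_I$.

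Now let $w\in I$, and let $a<b$ with $w^{-1}(b)<w^{-1}(a)$. For the hyperplane $H:x_a=x_b$ we have $e_H=e_a$. Consider a subspace of $E^w$. If it contains neither $e_a$ nor $e_b$, it lies in $H$ and is unchanged in $(E^w)^H$. If it contains both, it is unchanged as well. If it contains $e_b$ but not $e_a$, then $e_b$ is replaced by $e_a$. Thus $(E^w)^H=E^{(a\,b)w}$, and so $(a\,b)w\in I$. By Result~\ref{R:cells}(a), the set $I$ is closed.
\end{proof}

\begin{prop}\label{P:several}
Let $\EKR_1,\ldots,\EKR_m$ be non-empty sets of chambers. Let $R_{ab}$, for $a,b\in[m]$, be chain relations with $\delta(F,G)\in R_{ab}$ for all $F\in\EKR_a$ and $G\in\EKR_b$. Then there are closed sets $I_1,\ldots,I_m$ such that for all $a,b$
\[
|\EKR_a|\le\sum_{w\in I_a}q^{\ell(w)}\qquad\text{and}\qquad u^{-1}v\in R_{ab}\ \text{ for all }u\in I_a,\ v\in I_b.
\]
\end{prop}

\begin{proof}
For $k\in[n+1]$ and $i\in[n]$ put
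\[
d_{k,i}:=\sum_{a=1}^m|\{F\in\EKR_a:e_k\in F_i\}|.
\]
Among all $m$-tuples of families that have the given sizes and satisfy the given relations, choose one for which $(d_{1,1},\ldots,d_{1,n},d_{2,1},\ldots,d_{n+1,n})$ is lexicographically largest. We claim that all of its families are shifted.

Assume not. Then there is a hyperplane $H$ such that some $\EKR_a$ meets a class with respect to $(H,e_H)$ without containing the split chamber $P$ of this class. Let $j$ be the smallest value of $\lambda(P)$ over all such pairs $(a,P)$. We have $j\le n$, since the class with $\lambda=n+1$ of any chamber consists of that chamber alone. Write $e_H=e_k$ and shift all families with respect to $(H,e_k)$. By Lemma~\ref{L:shift} the new tuple satisfies the same relations, and the sizes are unchanged.

For $k'<k$ we have $e_{k'}\in H$. The shift preserves the subspaces $F_i\cap H$, so $d_{k',i}$ is unchanged for all $i$. A chamber $F$ that is moved has $\lambda(F)\ge j$, before and after the shift. So $d_{k,i}$ is unchanged for $i<j$, and only pairs $(a,P)$ as above with $\lambda(P)=j$ can affect $d_{k,j}$. In the class of such a $P$, only $P$ itself has $e_k$ in its $j$-dimensional subspace. It was not in $\EKR_a$ and lies in the shift of $\EKR_a$. Hence $d_{k,j}$ increases, a contradiction.

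Now put $I_a:=\{w:E^w\in\EKR_a\}$. By Lemma~\ref{L:shifted} the set $I_a$ is closed and $\EKR_a\subseteq\EKR_{I_a}$. For $u\in I_a$ and $v\in I_b$ we have $u^{-1}v=\delta(E^u,E^v)\in R_{ab}$.
\end{proof}

The case $m=1$ gives $\alpha_q(R)\le\sigma_q(R)$ for every chain relation $R$. This proves Theorem~\ref{T:main}.

\section{Arbitrary closed relations}

We show that every $R$-family has a large subfamily to which Theorem~\ref{T:main} applies. The choice of the subfamily resembles the maximality argument used for spread approximations in \cite{KZ}.

For an $i$-dimensional subspace $A$ let $\widehat A$ be a non-zero vector of $\bigwedge^iA\subseteq\bigwedge^iV$. If $\dim B=j\ge t$, then
\begin{equation}\label{eq:linear}
\dim(A\cap B)\ge t\iff\widehat A\wedge\beta=0\ \text{ for all }\beta\in\textstyle\bigwedge^{j-t+1}B,
\end{equation}
because both sides say that $(A+B)/A$ has dimension at most $j-t$. For fixed $B$ this is a linear condition on $\widehat A$.

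\begin{proof}[Proof of Theorem~\ref{T:closed}]
Let $\EKR$ be a largest $R$-family and put $c:=2k+1$. For a set $X$ of chambers define
\[
m(X):=\sum_{i=1}^n\dim\big\langle\widehat{F_i}:F\in X\big\rangle\le2^{n+1}.
\]
Choose a non-empty $X\subseteq\EKR$ for which $|X|c^{-m(X)}$ is largest. Then $|\EKR|\le c^{2^{n+1}}|X|$. Furthermore, $X$ has the following property.
\begin{itemize}
\item[$(*)$] If $N$ is a subspace of $\bigwedge^iV$ and $Y:=\{F\in X:\widehat{F_i}\in N\}$ is not all of $X$, then $|Y|\le|X|/c$.
\end{itemize}
Indeed, in this situation $m(Y)\le m(X)-1$.

Let $w$ be a maximal element of $R$, and suppose that $\delta(F,G)\not\le w$ for some $F,G\in X$. Then there are $i,j$ such that the condition
\begin{equation}\label{eq:rank}
\dim(F_i\cap G_j)\ge r_w(i,j)
\end{equation}
fails for some pair in $X^2$. By \eqref{eq:linear} and $(*)$, at most $|X|/c$ chambers $F\in X$ satisfy \eqref{eq:rank} for all $G\in X$. For each other $F\in X$, the same argument shows that at most $|X|/c$ chambers $G\in X$ satisfy \eqref{eq:rank}. Hence at most $2|X|^2/c$ pairs $(F,G)\in X^2$ have $\delta(F,G)\le w$.

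Every pair in $X^2$ has its relative position below one of the $k$ maximal elements of $R$, and $2k/c<1$. So our supposition is false for some maximal element $w$. Then $X$ is an $R_w$-family for $R_w:=\{u:u\le w\}$. By Result~\ref{R:cells}(a) this set is a chain relation, and Theorem~\ref{T:main} gives $|X|\le\sigma_q(R_w)\le\sigma_q(R)$.
\end{proof}

The corollary in the introduction follows. Indeed, $q^d\le\sigma_q(R)\le(n+1)!\,q^d$, and $\sigma_q(R)$ is the maximum of finitely many polynomials in $q$.

\section{Common subspaces}

In this section $1\le t\le n$ and $D=n-t$. We first turn the problem of Theorem~\ref{T:t} into a weighted problem on sets. This step holds for all parameters.

\begin{notation}
For a chamber $F$ let $\supp F:=\{i\in[n]:F_i\ne E_i\}$. For $A\subseteq[n]$ let $\omega(A)$ be the number of chambers $F$ with $\supp F=A$, and for a family $\AAA$ of subsets let $\omega(\AAA):=\sum_{A\in\AAA}\omega(A)$. A \emph{block} of $A$ is a maximal set of consecutive integers in $A$.
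\end{notation}

\begin{prop}\label{P:sets}
The size of a largest $t$-intersecting set of chambers is the maximum of $\omega(\AAA)$ over all families $\AAA$ of subsets of $[n]$ with $|A\cup A'|\le D$ for all $A,A'\in\AAA$.
\end{prop}

\begin{proof}
For such a family $\AAA$, the chambers with support in $\AAA$ are $t$-intersecting. Conversely, being $t$-intersecting is a chain relation $R$, with the diagonal as its chain. By Theorem~\ref{T:main} some largest family has the form $\EKR_I$, with $u^{-1}v\in R$ for all $u,v\in I$.

Let $F\in C_u$ and $G\in C_v$ with $u,v\in I$. By Result~\ref{R:cells}(b), the sets $A:=\supp F$ and $A':=\supp G$ list the letters of reduced words for $u$ and $v$. Let $u'$ be the product of a subword for $u$ that uses each letter of $A$ once. Let $v'$ be the product of a subword for $v$ that uses each letter of $A'\setminus A$ once and no other letters. Then $u',v'\in I$, and $u'^{-1}v'$ is the product of the distinct letters in $A\cup A'$. So $E^{u'}$ and $E^{v'}$ differ exactly in the positions $A\cup A'$. Both lie in $\EKR_I$, which gives $|A\cup A'|\le D$.
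\end{proof}

Next, we estimate the weights. The quotients
\begin{equation}\label{eq:ratio}
\frac{h(m+1)}{h(m)}=\Gauss{m+2}{1}\ge q^m(q+1)
\end{equation}
increase with $m$. Let $A$ have $\beta\ge1$ blocks, of sizes $k_1,\ldots,k_\beta$. The number of chambers with support contained in $A$ is $\prod_ih(k_i)$. Moving all but one element of each block into a largest block, we get
\begin{equation}\label{eq:weight}
\omega(A)\le\prod_ih(k_i)\le(q+1)^{\beta-1}h(|A|-\beta+1)\le h(|A|).
\end{equation}
If all blocks of $A$ have size one, then $\omega(A)=q^{|A|}$.

For $D\le1$ the theorem is immediate from Proposition~\ref{P:sets}. From now on let $D\ge2$ and $s:=\lfloor D/2\rfloor$. Put
\[
T_\rho:=\frac{(nq)^\rho}{\rho!}\,h(D-2\rho)\quad(0\le\rho\le s),\qquad T:=\max\{T_0,T_s\}.
\]
We will use that $D\le\log_2(q^D)$. Hence every function $2^{O((\log D)^2)}$ is smaller than any fixed positive power of $q^D$, once $q^D$ is large.

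\begin{lemma}\label{L:convex}
We have $T_\rho\le\binom{s}{\rho}q^{-2\rho(s-\rho)}\,T$ for $0\le\rho\le s$.
\end{lemma}

\begin{proof}
By \eqref{eq:ratio} and $\Gauss{m+2}{1}\ge q^2\Gauss{m}{1}$, we have $h(u+2)h(u-2)\ge q^4h(u)^2$ for $u\ge2$. So the sequence $h(D-2\rho)q^{2\rho(s-\rho)}$ is log-convex in $\rho$, and
\[
h(D-2\rho)\le q^{-2\rho(s-\rho)}h(D)^{1-\rho/s}h(D-2s)^{\rho/s}.
\]
Furthermore, $(s!)^{\rho/s}\le s!/(s-\rho)!$, that is, $1/\rho!\le\binom s\rho(s!)^{-\rho/s}$. Multiplying gives $T_\rho\le\binom s\rho q^{-2\rho(s-\rho)}T_0^{1-\rho/s}T_s^{\rho/s}$.
\end{proof}

\begin{lemma}\label{L:lower}
If $q^D$ is large enough, then $\max\{h(D),b(n,D)\}\ge T/2$.
\end{lemma}

\begin{proof}
As $T_0=h(D)$, we may assume $T_s>T_0$. By \eqref{eq:ratio} we have $h(D)\ge q^{s(2s+1)}h(D-2s)$, and so $n>q^{2s}\ge q^{D/2}$.

Consider Example~\ref{E:main}(b)(ii), with $X=\{1\}$ if $D$ is odd. It contains every chamber whose support consists of $s$ pairwise non-consecutive elements of $\{3,\ldots,n\}$ and a subset of $X$. Therefore
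\[
b(n,D)\ge\binom{n-1-s}{s}q^s\,h(D-2s)\ge\Big(1-\frac{2s}{n}\Big)^sT_s\ge\Big(1-\frac{2s^2}{n}\Big)T_s\ge\frac{T}{2}.\qedhere
\]
\end{proof}

For $U\subseteq[n]$, call a block of $A$ \emph{far} if it is disjoint from $U$, and \emph{near} otherwise. Let $\SSS(U)$ be the family of all $A\subseteq[n]$ whose number $\rho$ of far blocks satisfies
\[
\rho\le s-1,\qquad|A\setminus U|\le s,\qquad|A|\le D-\max\{\rho,1\}.
\]

\begin{lemma}\label{L:small}
If $q^D$ is large enough and $|U|\le D^2$, then $\omega(\SSS(U))\le T/10$.
\end{lemma}

\begin{proof}
Fix $\rho\le s-1$ and put $u:=D-\rho-\max\{\rho,1\}$. Consider the sets $A\in\SSS(U)$ of size $k$ with $\rho$ far blocks and $\nu$ near blocks. Write $\beta:=\rho+\nu$. We have $k\le\rho+u$, so $\nu\le u$ and $k-\beta\le u-\nu$.

Such a set is determined by the smallest elements of its blocks and by the sequence of block sizes. There are at most $n^\rho/\rho!$ choices for the smallest elements of the far blocks. There are at most $D^3$ choices for the smallest element of each near block. For $\beta\ge1$ the number of sequences of sizes is
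\[
\binom{k-1}{\beta-1}\le D^{\min\{\beta,k-\beta\}}\le D^{\nu+\min\{\rho,u\}}.
\]
So there are at most $D^{4\nu+\min\{\rho,u\}}n^\rho/\rho!$ such sets, and this also holds for $\beta=0$.

We claim that each of them satisfies
\begin{equation}\label{eq:each}
\omega(A)\le(q+1)^\rho\,2^{-\binom\nu2}\,h(u).
\end{equation}
This is clear for $A=\emptyset$. If $\nu\ge1$, then \eqref{eq:weight} gives $\omega(A)\le(q+1)^{\rho+\nu-1}h(u-\nu+1)$. Applying \eqref{eq:ratio} for $m=u-\nu+1,\ldots,u-1$ gives $h(u)\ge2^{\binom\nu2}(q+1)^{\nu-1}h(u-\nu+1)$, and \eqref{eq:each} follows. If $\nu=0$ and $\rho\ge1$, then $k=|A\setminus U|\le s$. Hence $k-\beta+1\le s-\rho+1\le2(s-\rho)\le u$, and \eqref{eq:each} follows from \eqref{eq:weight}.

Now we sum over $k$ and $\nu$. With
\[
g(D):=D\sum_{\nu\ge0}D^{4\nu}2^{-\binom\nu2}=2^{O((\log D)^2)},
\]
the sets of $\SSS(U)$ with $\rho$ far blocks have total weight at most
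\[
W_\rho:=g(D)\,D^{\min\{\rho,u\}}\,\frac{n^\rho(q+1)^\rho}{\rho!}\,h(u).
\]

\textbf{Case 1:} $\rho=0$. Then $u=D-1$, and $W_0=g(D)h(D-1)\le g(D)q^{-D}T$ by \eqref{eq:ratio}.

\textbf{Case 2:} $1\le\rho\le s-1$. Then $u=D-2\rho$ and $W_\rho=g(D)D^{\min\{\rho,u\}}(1+1/q)^\rho\,T_\rho$. Put $\mu:=\min\{\rho,s-\rho\}\ge1$. We have
\[
\min\{\rho,u\}\le3\mu,\quad\binom s\rho\le D^\mu,\quad(1+1/q)^\rho\le q^{\rho(s-\rho)},\quad\rho(s-\rho)\ge\frac{\mu s}{2}\ge\frac{\mu D}{6}.
\]
So Lemma~\ref{L:convex} yields $W_\rho\le g(D)(D^4q^{-D/6})^\mu\,T$. For large $q^D$ this is at most $g(D)D^4q^{-D/6}\,T$.

Altogether $\omega(\SSS(U))\le g(D)D^5q^{-D/6}\,T$, which is at most $T/10$ for large $q^D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:t}]
Example~\ref{E:main}(b) gives the lower bound. For the upper bound let $\AAA\ne\emptyset$ be a family as in Proposition~\ref{P:sets}. Let $A_0$ be a largest member of $\AAA$, and put $a:=|A_0|$.

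If $a=D$, then all members of $\AAA$ are subsets of $A_0$, and $\omega(\AAA)\le h(D)$ by \eqref{eq:weight}. If $a\le s$, then $\omega(\AAA)\le b(n,D)$.

Suppose that $1\le D-a\le s-1$ and put $U:=A_0$. Every $A\in\AAA$ has $|A|\le a$ and $|A\setminus U|\le D-a$, and hence at most $D-a$ far blocks. Thus $\AAA\subseteq\SSS(U)$. Lemmas~\ref{L:lower} and~\ref{L:small} show that $\omega(\AAA)<\max\{h(D),b(n,D)\}$.

The only remaining case is $D=2s+1$ and $a=s+1$. Here any two members of size $s+1$ intersect. If all of them contain an element $x$, then $|A\setminus\{x\}|\le s$ for all $A\in\AAA$, and so $\omega(\AAA)\le b(n,D)$.

Otherwise we choose, for each $x\in A_0$, a member $A_x$ of size $s+1$ with $x\notin A_x$. Let $U$ be the union of $A_0$ and all $A_x$, so that $|U|\le(s+1)(s+2)\le D^2$. A member $A$ of size $s+1$ contains some $x\in A_0$ and also an element of $A_x$. Hence $|A\setminus U|\le s-1$, and $A\in\SSS(U)$. A member of size at most $s$ lies in $\SSS(U)$ as well, unless it consists of $s$ blocks of size one. These last sets have total weight at most
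\[
\frac{(nq)^s}{s!}=\frac{T_s}{q+1}\le\frac T3.
\]
Therefore $\omega(\AAA)\le T/10+T/3<T/2$, and Lemma~\ref{L:lower} completes the proof.
\end{proof}

\end{document}
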